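\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UB}{\mathrm{UB}}
\newcommand{\hh}{\langle h\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Linear Program with Integrality Gap at Most $14/9$\\ for the Circulant Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson proved that the subtour LP has integrality gap exactly $2$ on circulant instances of the Traveling Salesman Problem, and asked for a stronger linear program. We give one of polynomial size whose integrality gap is at most $14/9$, together with a deterministic polynomial-time $14/9$-approximation algorithm. The triangle inequality is not assumed. We then show that on circulant instances that do satisfy the triangle inequality, the integrality gap of the subtour LP itself is exactly $10/9$. The upper bounds hold for translation-invariant costs on any finite abelian group.
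\end{abstract}

\section{Introduction}

In the symmetric traveling salesman problem (TSP) we are given nonnegative costs on the edges of the complete graph $K_n$, and we seek a cheapest Hamiltonian cycle, or \emph{tour}. No constant approximation factor is possible for arbitrary costs unless P$=$NP, so one looks for useful restrictions. The best known is the triangle inequality. For such \emph{metric} costs, the factor $3/2$ of Christofides and Serdyukov was slightly improved by Karlin, Klein, and Oveis Gharan \cite{KKO}.

This paper concerns a restriction by symmetry. In {\bf circulant TSP} the vertices are the elements of $\Z_n$, and the cost of $\{u,v\}$ depends only on $\pm(u-v)$. The edges with a given difference form a \emph{stripe}. The costs need not be metric. The problem goes back to Garfinkel \cite{Gar}, and a greedy algorithm finds cheapest Hamiltonian \emph{paths} (Bach, Luby, and Goldwasser; see \cite{GLS}). Cheapest tours can be found when $n$ is a prime \cite{Gar} or the square of a prime \cite{BBGR}, and when only two stripes have finite cost \cite{GJW}. For general circulant instances, the best published approximation factor that we know of is $2$. It is due to Van der Veen, Van Dal, and Sierksma \cite{VDV} and to Gerace and Greco \cite{GG}. For metric circulant instances, Gerace and Irving \cite{GI} obtained $4/3$.

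The standard lower bound for the TSP is the {\bf subtour LP}, which minimizes $c(x)=\sum_e c_ex_e$ over the polytope
$$\mathrm{SUB}=\{x\in[0,1]^E:\ x(\delta(v))=2 \text{ for all vertices } v,\ \ x(\delta(S))\ge2 \text{ for all nonempty proper } S\}.$$
De Klerk and Dobre \cite{KD} showed that on circulant instances its value is at least a combinatorial bound from \cite{VDV}. Gutekunst and Williamson \cite{GW} proved that the two are equal and that the integrality gap is exactly $2$. They also showed that the crown inequalities do not lower this gap, and asked which constraints do. Their circlet inequalities \cite{GW2} cut off the bad family of \cite{GW}, but do not come with a better bound for all instances.

We prove two results. Theorem \ref{thm:main} gives a polynomial-size strengthening of the subtour LP with integrality gap at most $14/9$ on all circulant instances, and an algorithm with the same guarantee. We do not know whether $14/9$ is the exact gap of this LP. Theorem \ref{thm:metric} shows that the gap of the subtour LP on metric circulant instances is exactly $10/9$, which also improves the factor $4/3$ of \cite{GI}. The two-stripe case with repeated visits allowed was treated by Beal, Bouabida, Gutekunst, and Rustad \cite{BBGR}. We believe that their factor is also $10/9$, and we claim nothing new for that case.

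The new LP records the fact that a tour returns to its starting point. Suitably oriented, the edges outside the cheapest stripe must nearly sum to zero in $\Z_n$. As in Gomory's group relaxation \cite{Gom}, one can optimize under such a condition by computing a shortest path. The main work is to turn a multiset of steps back into a tour without using the triangle inequality.

Section \ref{sec:bg} fixes notation and builds some simple tours. Section \ref{sec:lp} defines the LP, Section \ref{sec:round} rounds it, and Section \ref{sec:gap} bounds its gap. Section \ref{sec:metric}, which needs only Section \ref{sec:bg}, treats metric costs. We close with open questions.

\section{Circulant TSP: Notation and Background}\label{sec:bg}

Let $G$ be an abelian group of order $n\ge3$. An instance is a function $c:G\setminus\{0\}\to\mathbb{R}_{\ge0}$ with $c(b)=c(-b)$. The edge $\{u,u+b\}$ has {\bf type} $b$ (equivalently, $-b$) and cost $c(b)$. Traversed from $u$ to $u+b$, it is a {\bf step} $b$. A cycle on two vertices means a doubled edge. We write $[\,\cdot\,]$ for the indicator of a condition.

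Put $H_0=\{0\}$ and $c_0=0$. While $H_{i-1}\ne G$, let $a_i$ be a cheapest element outside $H_{i-1}$, and set
$$H_i=H_{i-1}+\langle a_i\rangle,\qquad q_i=[H_i:H_{i-1}],\qquad c_i=c(a_i).$$
The process ends with $H_\ell=G$. Joining $q_i$ translates of $\pi_{i-1}$ by steps $a_i$ gives the greedy Hamiltonian path $\pi_i$ of $H_i$. It has cost $P_i=q_iP_{i-1}+(q_i-1)c_i$, where $P_0=0$. If $\ell=1$, the cheapest type alone forms a tour, so we assume $\ell\ge2$. We abbreviate
$$h=a_1,\quad a=a_\ell,\quad H=H_{\ell-1},\quad m=q_\ell,\quad A=c_\ell,\quad \gamma=c_{\ell-1},\quad \pi=\pi_{\ell-1},\quad P=P_{\ell-1}.$$
The bound of Van der Veen, Van Dal, and Sierksma is
\begin{equation}\label{eq:V}
V=P_\ell+c_\ell=m(A+P)=\sum_{i=1}^{\ell}(c_i-c_{i-1})[G:H_{i-1}].
\end{equation}
Summing the cut constraints over the cosets of $H_{i-1}$ shows that
\begin{equation}\label{eq:cuts}
\text{every $x\in \mathrm{SUB}$ has weight at least $[G:H_{i-1}]$ on the types outside $H_{i-1}$.}
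\end{equation}
Hence $c(x)\ge V$, which is the inequality of \cite{KD}.

A {\bf ring} is a coset of $\hh$, viewed as a cycle of edges of type $h$. It has $r=q_1$ vertices. A {\bf block} is a coset of $H$. The block $ia+H$ has number $i\in\Z_m$. The {\bf length} $L(b)\in(-m/2,m/2]$ of $b$ is the number of its block.

To {\bf splice} a cycle into a disjoint path or cycle is to replace edges $\{u,v\}$ and $\{u+b,v+b\}$, one from each, by $\{u,u+b\}$ and $\{v,v+b\}$. The next lemma is the construction behind the factor $2$ in \cite{VDV,GG}.

\begin{lemma}\label{lem:attach}
Suppose that $H$ has a Hamiltonian cycle of cost at most $P+\gamma+E$ with an edge of type $a_{\ell-1}$. Let $C$ be a cycle that has an edge of this type in block $i$ and misses blocks $i+1,\dots,i+\rho$. Then these blocks can be added to $C$ at cost at most $\rho(2A+P-\gamma)+[\rho\text{ odd}]E$. In particular, there is a tour of cost at most $V+(m-2)(A-\gamma)+[m\text{ odd}]E$.
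\end{lemma}

\begin{proof}
Join $\pi$ and $\pi+a$ at both ends. This is a cycle on two consecutive blocks, of cost $2P+2A$. Cover the missing blocks by translates of it, using the given cycle of $H$ for the last block if $\rho$ is odd. Splice these cycles in from left to right along edges of type $a_{\ell-1}$, first translating each by an element of $H$ to align the edges. Each splice costs $2A-2\gamma$. For the last statement, start from the two-block cycle and take $\rho=m-2$.
\end{proof}

\begin{lemma}\label{lem:fill}
Suppose that $c_1=0$. Let a path or cycle cover a nonempty union of rings in one block, and let it use an edge of type $h$ in each of them. Then it can be extended to the whole block, with the same endpoints, at cost at most $2P$. In particular, Lemma \ref{lem:attach} applies with $E=P-\gamma$.
\end{lemma}

\begin{proof}
Translate $\pi$ so that it starts in a covered ring. It visits the rings one at a time. In this order, splice each uncovered ring to its predecessor, using two edges of the type that $\pi$ uses between them. Each ring is a predecessor at most once, and a newly added ring keeps $r-1\ge1$ of its edges. Starting from a single ring gives the last statement.
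\end{proof}

Cheap long edges give further tours that do not wind around $\Z_m$.

\begin{proposition}\label{prop:simple}
Suppose that $c_1=0$. There is a tour of cost at most $V+(m-2)(A-\gamma)+P-\gamma$. Moreover, let $L=|L(b)|\ge2$, let $y=c(b)-A$, and let $\rho=m\bmod 2L$. Then there is a tour of cost at most
$$V+\frac{2y}{L}(m-L-\rho)+\rho(A-\gamma)+P-\gamma.$$
\end{proposition}

\begin{proof}
The first tour comes from Lemmas \ref{lem:attach} and \ref{lem:fill}. For the second, assume $L(b)>0$ and write $m=2jL+\rho$, where $j\ge1$. The grid $\{ia+i'b:0\le i<L,\ 0\le i'<2j\}$ has one point in each of the blocks $0,\dots,2jL-1$. Join its rows in pairs at both ends, and splice consecutive pairs together. This gives a Hamiltonian cycle of the grid with $4j-2$ edges of type $b$ and all other edges of type $a$. Follow its steps, inserting $\pi$ and $-\pi$ alternately between them. The number of insertions is even, so the result is a cycle through $2jL$ blocks. It costs $2jL(A+P)+(4j-2)y$. Add the other $\rho$ blocks by Lemma \ref{lem:attach}.
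\end{proof}

\section{A Stronger Linear Program}\label{sec:lp}

The LP will not depend on the costs. In this section, therefore, $h$ is any nonzero element and $\chi:G\to\Z_m$ is any surjective homomorphism with $m\ge2$ and $\chi(h)=0$. Blocks are the fibers of $\chi$, and $L(b)\in(-m/2,m/2]$ represents $\chi(b)$. Each $\chi$ determines a different character of $G$, so there are at most $n^2$ pairs $(h,\chi)$. Let $M=[G:\hh]$ be the number of rings.

A {\bf jump} is an element other than $0$ and $\pm h$. It is a {\bf top} jump if $L(b)\ne0$, a {\bf unit} if $|L(b)|=1$, and {\bf long} if $|L(b)|\ge2$. It is {\bf forward} or {\bf backward} according to the sign of $L(b)$. For a multiset $t$ of jumps, we write
\begin{itemize}
\item $K$ for its size, and $N$ for the number of its elements in $\hh$;
\item $m+\sigma$ for the number of its top jumps;
\item $k$ for the number of its long jumps, and $\Lambda$ for the sum of their absolute lengths;
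\item $\xi=\Lambda+\sigma-k=\sum_{b\in t}|L(b)|-m$.
\end{itemize}
These quantities depend only on how often each type occurs. They therefore extend to affine functions of $x\in\mathbb{R}^E$.

\begin{definition}
A multiset $t$ of at most $n$ jumps is {\bf admissible} if
\begin{enumerate}
\item[(A1)] $\sum_{b\in t}b+vh=0$ for some integer $v$ with $|v|\le K$ and $v\equiv K \pmod 2$;
\item[(A2)] $K\ge M$, $\sigma\ge0$, and $\sum_{b\in t}L(b)=m$;
\item[(A3)] $2(|L(b)|-1)\le\xi$ for every $b\in t$;
\item[(A4)] $3(\Lambda+\sigma)\le2m-9$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:valid}
If a tour has $3(\Lambda+\sigma)<2m-9$, then its edges of type other than $h$ can be oriented to form an admissible multiset.
\end{lemma}

\begin{proof}
At each vertex, the number of jump edges of the tour equals the number of ring edges that the tour omits. Pairing them up decomposes these edges into closed trails that alternate between jumps and steps $\pm h$. Orienting the trails gives (A1). Connectivity gives $K\ge M$ and $\sigma\ge0$.

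Arrange the blocks on a circle, with $m$ gaps between them, and let a step $b$ cross $|L(b)|$ consecutive gaps. The trails are closed, so the net number $w$ of crossings is the same at every gap, and $\sum L(b)=wm$. The total number of crossings is $m+\xi<2m-2$, so $|w|\le1$. At most one gap is uncrossed, because the tour is connected. If $w=0$, every other gap would be crossed at least twice, which is too many crossings. Hence $|w|=1$, and every gap is crossed an odd number of times.

If two gaps were crossed only by the same step $b$, then no edge would leave the blocks that $b$ passes over between these gaps. So at least $|L(b)|-1$ gaps are crossed three or more times, which gives (A3). In particular, $|L(b)|<m/2$ for all steps. Reversing all trails therefore negates all lengths, and we may take $w=1$.
\end{proof}

Let $Q_1$ consist of the points of SUB with $3(\Lambda+\sigma)\ge2m-9$. Let $Q_2$ consist of the points of SUB whose vector of total weights on the jump types is a convex combination of the type counts of admissible multisets. The {\bf closure LP} minimizes $c(x)$ over
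$$\bigcap_{(h,\chi)}\mathrm{conv}(Q_1\cup Q_2).$$
By Lemma \ref{lem:valid}, this region contains every tour.

Admissible multisets are described by the source--sink paths of an acyclic digraph of polynomial size. Each arc adds one jump. A node records the number of jumps so far, their sum in $G$, the sum of their lengths, the values of $\sigma,k,\Lambda$, and the largest absolute length. These data decide (A1)--(A4). We can thus minimize any affine function over admissible multisets in polynomial time, and the convex hull of their type counts is a projection of a flow polytope.

The polytope SUB has the usual polynomial-size flow formulation. By Balas \cite{Bal}, the convex hull of two polytopes has an extended formulation of size linear in the sizes of theirs. So the closure LP has polynomial size.

\begin{theorem}\label{thm:main}
For every finite abelian group $G$ and every instance on $G$, one can find in deterministic polynomial time a tour of cost at most $14/9$ times the value of the closure LP.
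\end{theorem}

\section{From Admissible Multisets to Tours}\label{sec:round}

We return to the element $h$ and the blocks of Section \ref{sec:bg}. Subtracting $c_1$ from all costs lowers every tour and every point of SUB by $nc_1$, so it suffices to prove Theorem \ref{thm:main} when $c_1=0$. If then $A=0$, Proposition \ref{prop:simple} gives a tour of cost $0$. In this section and the next we therefore assume $c_1=0$ and $A=1$.

Let $s=M/m$ be the number of rings in a block. The $s-1$ jumps of $\pi$ are the {\bf base steps}; their total cost is $P$. Let $\lambda\le1$ be the least cost of a jump. If $\ell=2$, then $s=1$ and $P=\gamma=0$. If $\ell\ge3$, then $\lambda\le\gamma\le P$ and $\lambda(s-1)\le P$.

The {\bf excess} of a top jump $b$ is $c(b)-1\ge0$. Let $Y$ be the total excess of the top jumps in $t$, and let $Y_1$ be that of its units.

\begin{proposition}\label{prop:round}
Suppose that $P+\gamma\le1$. Given an admissible multiset $t$, one can find in polynomial time a tour of cost at most
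$$\UB(t)=c(t)+\begin{cases}
2\lambda N+2Y_1+\frac54\Lambda+\frac52\sigma+\frac52,&\ell=2,\\[2pt]
\lambda(N+K-M)+(1+\frac P2)(\Lambda+\sigma)+(m+\frac{11}2)P+8\gamma,&\ell\ge3.
\end{cases}$$
\end{proposition}

We will wind once around the blocks using the top jumps of $t$, and place the remaining jumps in two reserved blocks. Three lemmas come first.

\subsection{Signed walks}

A {\bf signed walk} alternates between cuts and jumps, beginning with a cut. A {\bf cut} of sign $\eps=\pm1$ moves along a ring edge from its {\bf entry} $u$ to its {\bf exit} $u+\eps h$. When $r=2$, the sign tells the two parallel edges apart. The {\bf displacement} of the walk is the sum of its jumps plus $h$ times the sum of its signs.

If the cuts are distinct edges, the {\bf lift} of the walk consists of its jumps and the \emph{uncut} edges of the rings that it visits. The cuts divide each ring into arcs, which may be single vertices. In a ring with one cut, the arc joins the entry to the exit. In a ring with two cuts of equal sign, the arcs join the entry of each cut to the exit of the other. With two cuts of opposite sign, they join entry to entry and exit to exit.

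The first lemma corrects the displacement by multiples of $2h$. Its zigzags are those of the paths of Gerace and Greco used in \cite{GJW}.

\begin{lemma}\label{lem:zigzag}
Suppose that two consecutive rings of a signed walk are each cut once, and are joined by the jump $b$. Let $b'$ be either $b$ or any jump in $\hh$, and let $e$ be even. By changing the path through these two rings, we can change its displacement by $eh$ while adding at most $|e|$ jump edges, all of type $b'$.
\end{lemma}

\begin{proof}
Let $e'$ be $e$ plus the two signs. Reducing modulo $2r$ and using the symmetry $h\leftrightarrow-h$, we may assume $0\le e'\le r$. If $e'\le2$, it suffices to choose the signs. Otherwise we obtain displacement $b+e'h$ with at most $e'-2\le|e|$ extra edges. Number the vertices of a ring $1,\dots,r$ along $h$, with the path entering at $r\equiv0$.

Suppose $b'=b$, and number the second ring so that $b$ preserves numbers. Run down the first ring to $e'-1$. Cross between the rings at $e'-1,e'-2,\dots,1$, stepping down by one between crossings. The number of crossings is odd, so we arrive in the second ring. Continue down that ring, cyclically, to $e'$.

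Now suppose $b'=\pm\tau h$ with $2\le\tau\le r/2$. For odd $f\le\tau+1$, a single ring has a Hamiltonian path from $r$ to $f$ with $f-1$ jumps. For $f=1$, simply run down. Otherwise run down to $\tau+f-1$. Then use the edges $\{i,\tau+i\}$ for $i=f-1,\dots,1$, stepping down by one between them. This arrives at $\tau+1$, and we run down to $f$.

This path ends at $z=f$ and begins by running down to $z+\tau-1$. If $z+\tau\le r$, add $\{z,z+\tau\}$ and delete $\{z+\tau,z+\tau-1\}$. The new path ends at $z+\tau-1$ and has the same property, so the move can be repeated.

Write $e'-2=j(\tau-1)+(f_1-1)+(f_2-1)$ with $j\ge0$ even and with odd $f_1,f_2\in[1,\tau+1]$. This is possible because the remainder of $e'-2$ modulo $2(\tau-1)$ is even. Use $f_1$ and $j$ moves in the first ring, ending at $e'-f_2\le r-1$. Use $f_2$ in the second ring.
\end{proof}

Call a nonempty multiset $I$ of jumps {\bf short} if its sum is $eh$ for some $|e|\le|I|$. Without short multisets, signs can be changed freely. The changes below are Kotzig's transformations of Euler tours \cite{Kot}, and the exchange argument is the one familiar from delta-matroids \cite{Bou}.

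\begin{lemma}\label{lem:rigid}
Let $b_1,\dots,b_J\in H$ be jumps with no short sub-multiset, and let $J_0$ of them lie in $\hh$. Given $\eps_0$, we can find signs $\eps_1,\dots,\eps_J$ with
$$|\eps_1+\dots+\eps_J|\le\min(J,J_0+2)$$
such that the walk $\eps_0,b_1,\eps_1,\dots,b_J,\eps_J$ has distinct cuts and its lift is a single path. The path has an edge of type $h$ in every ring that it visits.
\end{lemma}

\begin{proof}
Suppose that cuts $i<i'$ lie in the same ring. Then $b_{i+1}+\dots+b_{i'}=eh$ with $i'-i<e<r-(i'-i)$. The midpoints of these two cuts differ by
$$e+\tfrac12\eps_i+\eps_{i+1}+\dots+\eps_{i'-1}+\tfrac12\eps_{i'}.$$
This stays strictly between $0$ and $r$ as the signs vary over the real interval $[-1,1]$. Hence the cuts are always distinct, and their cyclic order in each ring does not depend on the signs.

If a ring has several cuts, reversing the sign of the last one moves it to the other edge at its entry, so that edge is uncut. A ring with one cut also has an uncut edge. This proves the last statement.

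Call the jumps \emph{links}, and add one more link from the final exit to the first entry. The lift becomes a union of cycles, each containing a link. We call a sign vector \emph{good} if there is only one cycle. Since the cyclic orders are fixed, reversing $\eps_i$ just exchanges the ends at which links $i$ and $i+1$ meet cut $i$. If these links lie on different cycles, the two cycles merge. Otherwise the cycle remains one cycle or splits in two.

A cycle whose only link is a jump must have that jump in $\hh$. So apart from the cycle through the added link, there are at most $J_0+(J-J_0)/2$ cycles. As long as there are several cycles, some two consecutive links lie on different ones. Starting from $\eps_1=\dots=\eps_J=1$ and merging, we reach a good vector with sum at least $J-2J_0-(J-J_0)=-J_0$. Starting from all signs $-1$, we reach a good vector with sum at most $J_0$.

If neither vector satisfies the lemma, then the first sum exceeds $2$ and the second is below $-2$. We move from the first vector to the second through good vectors. Reverse one sign in which they differ. If this creates two cycles, then at some other position in which they differ the two links lie on different cycles; otherwise the remaining reversals could never join the cycles. Reverse that sign as well. Each move changes the sum by at most $4$, so some good vector has sum in $[-2,2]$.
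\end{proof}

A {\bf word} is a multiset $U$ of nonzero elements of $H$, called letters. The letters $\pm h$ have weight $\lambda$. A jump $b$ has weight $c(b)+\lambda[b\in\hh]$, which is at least $\lambda$. We write $w(U)$ for the total weight.

\begin{lemma}\label{lem:split}
In polynomial time, any word can be replaced by a word with the same sum, the same parity of size, and no greater weight, whose jumps split into two parts without short sub-multisets.
\end{lemma}

\begin{proof}
Short sub-multisets of least size can be found by dynamic programming over sums and sizes. If one that we find has sum $eh$ with $|e|\le|I|$ and $e\equiv|I|\pmod 2$, replace it by $|e|$ letters $\pm h$ and start again. We may thus assume that each one we find has $|e|\le|I|-1$ and $e\not\equiv|I|\pmod 2$.

If there is no short sub-multiset, we are done. Otherwise let $I$ be a smallest one, with sum $eh$. Then $|I|\ge2$. Fix $b\in I$. The first part is $I\setminus\{b\}$, and the second part consists of all other jumps. Only the second part can contain a short multiset $I'$, say with sum $e'h$.

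If $I'$ avoids the chosen copy of $b$, replace $I\cup I'$ by $|e+e'|$ letters $\pm h$. If it contains that copy, replace $I\cup I'$ by these letters and $-b$. In both cases the sum and parity are preserved. Since $|e+e'|\le|I|+|I'|-2$, the weight does not increase. The number of jumps decreases, and we start again.
\end{proof}

\subsection{Proof of Proposition \ref{prop:round}}

We assume $r\ge3$ until the last step. Let $t$ have $k_+$ forward and $k_-$ backward long jumps, and let $\Psi$ be the total absolute length of the backward ones. Let it have $\nu_+$ forward and $\nu_-$ backward units. By (A2) and (A4), and since $k\le\Lambda/2$,
\begin{equation}\label{eq:units}
\xi=2(\Psi+\nu_-),\qquad 2\nu_+=2m+\sigma-k-\Lambda+2\Psi\ge m.
\end{equation}

\paragraph{Step 1: A route through the blocks.}
We divide $\Z_m$ into intervals of three kinds. Below, blocks are numbered from the start of the interval, and the last move enters the next interval.
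\begin{itemize}
\item A {\bf plain} interval is one block, with route $0,1$.
\item A {\bf fold} uses forward jumps of lengths $L\ge L'$. It occupies blocks $0,\dots,L$ and has route $0,L,L-1,\dots,L-L'+1,L+1$. It skips $L-L'$ blocks.
\item A {\bf helix} uses a backward jump of length $-L$. It occupies blocks $0,\dots,L$ and has route $0,1,\dots,L,0,1,\dots,L,L+1$. It visits $L+1$ blocks twice.
\end{itemize}
Sort the forward long jumps by decreasing length, and put consecutive pairs into folds. If one is left over, pair it with a forward unit. Make a helix for every backward long jump, and for every backward unit of $t$ that does not fit into the backward runs of the folds. All other intervals are plain.

Put the units of $t$ into the positions for units, and fill the remaining positions with $\pm a$. The route and $t$ both have total length $m$. So there are enough forward positions, and the added steps $a$ and $-a$ are equal in number.

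Let $\delta$ blocks be skipped, and let $W$ blocks be visited twice. The differences $L-L'$ telescope, so (A3) gives $2\delta\le\xi$. The route has $m-\delta+W$ steps. If some helix uses a backward unit, then no steps were added, and $W=\sigma+\delta$. Otherwise $W=\Psi+k_-$. With \eqref{eq:units}, both cases give
\begin{equation}\label{eq:dW}
\delta+W\le\Lambda+2\sigma-k_+.
\end{equation}

We must check that the intervals fit. The folds occupy at most $\Lambda-\Psi+[k_+\ge1]$ blocks, and the helices occupy $W$ blocks. If $W=\Psi+k_-$, the total is at most $\frac32\Lambda$. If $W=\sigma+\delta$, it is at most $\Lambda+[k\ge1]+\sigma+\xi/2\le\frac32(\Lambda+\sigma)+\frac12$. By (A4), at least four blocks remain.

Reserve four consecutive plain intervals. The first two are the {\bf repair blocks}, and the other two are kept for Lemma \ref{lem:zigzag}. When $\ell=2$, put a cheapest forward unit $b^*$ of $t$ between the latter two.

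\paragraph{Step 2: Signs.}
At the first visit to each block other than the repair blocks, insert the base steps, negating them in every other such block. Put a cut before every jump. In the resulting signed walk, each repair block has one cut. Every ring of the other visited blocks is cut once, except for $W$ {\bf double rings}, one in each block of a helix, which are cut twice.

We require the two cuts of a double ring to have equal signs, with one exception. In the last block of a helix with $L$ even, they must have opposite signs.

If the cuts of a helix are distinct, then its lift is a single path. Indeed, the two passes exchange their continuations at each double ring with equal signs. If $L$ is odd, there is an even number of exchanges. So the path reaches the backward jump, takes it, and goes on to leave the helix. If $L$ is even, then after $L$ exchanges the path reaches the last double ring. There it turns onto the other strand, follows that strand and the backward jump in reverse, returns to the last double ring, and leaves.

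Let $k_0\le k_-$ be the number of helices with $L$ even. The largest sum of signs allowed is
$$S=(m-\delta-2)s+2+W-2k_0.$$
Some cuts are unconstrained, so every sum in $[-S,S]$ with the parity of $S$ can be attained. Choose signs whose sum $v'$ is as close as possible to the integer $v$ of (A1).

Let $U$ be the word consisting of the jumps of $t$ in $H$, the negated base steps of one block if the inserted ones do not cancel, and $|v-v'|$ letters $\pm h$ with sum $(v-v')h$. Then
\begin{equation}\label{eq:inv}
\text{the displacement of the walk plus the sum of $U$ is $0$, and $|U|$ is even.}
\end{equation}
For the parity, note that $v\equiv K$, that $v'$ has the parity of the number of jumps in the walk, and that all added steps come in opposite pairs.

\paragraph{Step 3: Coinciding cuts.}
We now make all cuts distinct while preserving \eqref{eq:inv}.

Suppose that two cuts of equal sign coincide. The part of the walk from the first entry to the second has displacement $0$, and we delete it. This removes $L+1\ge2$ top jumps and leaves a single pass through the blocks of the helix. Reinsert the deleted base steps in their blocks, each with a cut, and let the new signs alternate.

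Because consecutive blocks have opposite base steps, the reinserted steps cancel in pairs, except for some of the base steps of one block. Add the negatives of these to $U$. If their number is odd, add also one letter $\pm h$ to cancel the new signs. This restores \eqref{eq:inv}. It raises $w(U)$ by at most $P+\lambda\le2$, which is paid for by the deleted top jumps. We treat every such helix in this way.

Suppose next that two cuts of opposite sign coincide. Then the exit of the first is the entry of the second. If this happens in two helices, delete the part between these vertices in both. Each helix is left with two adjacent cuts whose signs cancel. Replace them by one cut, of sign $+1$ in one helix and $-1$ in the other. Then reinsert the base steps as before.

At most one helix with coinciding cuts now remains. Reverse both signs in its first double ring, and add four letters $\pm h$ to $U$ to compensate. Exactly one of the reversed cuts lies between the coinciding cuts. Since $2h\ne0$, those cuts no longer coincide. If two cuts of equal sign now coincide, proceed as in the first case.

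Altogether, Step 3 raises the cost of the jumps of the walk plus $w(U)$ by at most $4\lambda[k_-\ge1]$.

\paragraph{Step 4: Closing the walk.}
Apply Lemma \ref{lem:split} to $U$. Insert one part of its jumps into each repair block by Lemma \ref{lem:rigid}, keeping the existing sign as $\eps_0$. Complete these two blocks by Lemma \ref{lem:fill}, at cost at most $4P$.

Let $\zeta$ be the sum of the new signs, and let $\zeta'$ be the signed number of letters $\pm h$ in $U$. The displacement is now $(\zeta-\zeta')h$, and $\zeta-\zeta'$ is even because $|U|$ is even. We cancel it by Lemma \ref{lem:zigzag}.

If $\ell\ge3$, we use the first two rings of a reserved block. They are joined by $\pm a_2$, so a type of cost $\lambda$ is available. If $\ell=2$, we use the two blocks joined by $b^*$. A type of cost $\lambda$ is again available if $\lambda<1$. If $\lambda=1$ we use $b^*$; we charge $\lambda$ for each such edge now, and account for its excess in Step 5.

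By Lemma \ref{lem:rigid}, $|\zeta|$ is at most the number of jumps of $U$ in $\hh$, plus $4$ if $\ell\ge3$. So the jumps of $U$ and the correction cost at most $w(U)+4\gamma$ in total. We now have a cycle through all the blocks that were not skipped. Lemma \ref{lem:attach} adds the skipped blocks of each fold next to its first block. If there are $f$ folds, this costs at most $\delta(2+P-\gamma)+fP$.

\paragraph{Step 5: The cost.}
The route costs at most $m-\delta+W+Y$, and the base steps cost $(m-\delta-2)P$. The word of Step 2 has weight at most $c(t)-(m+\sigma+Y)+\lambda N+P+\lambda|v-v'|$. Adding the costs of Steps 3 and 4 gives the bound
\begin{equation}\label{eq:total}
c(t)-\sigma+\delta+W-\gamma\delta+(m+3+f)P+\lambda N+\lambda|v-v'|+4\gamma+4\lambda[k_-\ge1].
\end{equation}

Suppose that $\ell\ge3$. Since $W\ge2k_0$ and $s\ge2$,
$$|v-v'|\le\max(1,K-S)\le K-M+\delta s+2(s-1).$$
Thus $\lambda|v-v'|\le\lambda(K-M)+\delta(P+\gamma)+2P$. Also $\delta+f\le\xi/2+(k+1)/2=(\Lambda+\sigma+1)/2$. Together with \eqref{eq:dW}, this shows that \eqref{eq:total} is at most $\UB(t)$.

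Suppose that $\ell=2$. Now $K-S=N+\sigma+\delta-W+2k_0$, and $v\equiv S\pmod 2$ when $N=0$. Hence $|v-v'|\le N+\sigma+\max(0,\delta-W+2k_-)$, and \eqref{eq:total} is at most
$$c(t)+2\lambda N+\max(\delta+W,\ 2\delta+2k_-)+4[k_-\ge1].$$
From $4k_-\le2\Psi\le\xi$ we get $5k_-\le\Lambda+\sigma-k_+$. Therefore
$$2\delta+2k_-\le\Lambda+\sigma+k_--k_+\le\tfrac54(\Lambda+\sigma)-\tfrac14k_--\tfrac54k_+.$$
If $k_-\ge1$, then $\Lambda\ge2$, and by \eqref{eq:units} either $k_+\ge1$ or $\sigma\ge3$. With \eqref{eq:dW}, it follows that the maximum above is at most $\frac54\Lambda+\frac52\sigma-\frac32[k_-\ge1]$. So \eqref{eq:total} is at most $\UB(t)-2Y_1$.

By \eqref{eq:units}, the excess of $b^*$ is at most $2Y_1/m$. The term $2Y_1$ therefore pays for it if Step 4 added at most $m$ edges of type $b^*$. If it added more, then \eqref{eq:total} exceeds $2m$, and the first tour of Proposition \ref{prop:simple} costs less than $\UB(t)$.

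\paragraph{Step 6: The case $r=2$.}
Only Step 3 needed $r\ge3$, and for $r=2$ we can avoid helices altogether. Write $\hat b=b+h$. The displacement of a walk as in Step 2 is now the sum of $\hat b$ over its jumps, whatever the signs. Similarly, a word of even size has the same sum as its \emph{hats} $\hat b$. Adding a letter $h$ changes the parity of a word but not the sum of its hats.

The set $\Gamma=\{\sum_{2\le i<\ell}z_i\hat a_i:0\le z_i<q_i\}$ has one element in each ring of $H$. Each of its elements is the sum of the hats of a word of weight at most $P$. If $\Gamma$ is not a subgroup, then some $q_i\hat a_i$ differs by $h$ from an element of $\Gamma$ that uses only smaller indices. In that case every element of $H$ is the sum of the hats of a word of weight at most $2P+\gamma$. Then, and also when $\Gamma$ is a subgroup containing $m\hat a$, we use only plain intervals and steps $a$.

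In the remaining case, $\Gamma$ has index $2$ in $H$ and $m\hat a\notin\Gamma$. By (A1) and (A2), $\sum_{b\in t}(\hat b-L(b)\hat a)=-m\hat a$. So some $b\in t$ has $\hat b-L(b)\hat a\notin\Gamma$. If $L(b)=0$, we use the plain route again and put $b$ into $U$. Otherwise we orient $b$ forward and use it once, as a unit or in a fold with $L'=1$; all other top jumps are $\pm a$. Either way, what remains to be cancelled lies in $\Gamma$.

In all cases \eqref{eq:inv} holds for a word $U$ whose weight is at most $2P+2\gamma$ plus the cost of the jumps of $t$ in $H$. (For $\ell=2$ the word is empty.) The skipped blocks, if any, cost at most $(|L(b)|-1)+P\le\Lambda$ more than their share of $V$. No correction by Lemma \ref{lem:zigzag} is needed, since $2h=0$. Step 4 now gives a tour of cost at most $c(t)+\Lambda+(m+4)P+6\gamma\le\UB(t)$. \qed

\section{The Integrality Gap of the Closure LP}\label{sec:gap}

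The algorithm builds the tours of Proposition \ref{prop:simple}. If $P+\gamma\le1$ and an admissible multiset exists, it also finds one minimizing the affine function $\UB$ and applies Proposition \ref{prop:round}. It returns the cheapest of these tours.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be a cheapest point of $Q_1\cup Q_2$, for the element $h$ and the blocks of Section \ref{sec:bg}. Then $c(x)$ is at most the value of the closure LP. From now on $K,N,\sigma,\Lambda,Y,Y_1$ are evaluated at $x$. Put
$$X=c(x)-V\ge0,\qquad D=1-\gamma,\qquad p=P+\gamma.$$
We may assume that every tour of Proposition \ref{prop:simple} costs more than $\frac{14}9c(x)=V+(5V+14X)/9$. For the first of these tours, this forces $(m-2)D>5m/9$. Hence $m\ge5$ and $D>0$.

Let $\eta$ be the minimum of $1$ and the numbers $2(c(b)-1)/(D|L(b)|)$ over all long $b$. Then $Y\ge Y_1+\eta D\Lambda/2$. Every jump $b$ costs at least
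$$\lambda[b\in\hh]+\sum_{i\ge2}(c_i-c_{i-1})[b\notin H_{i-1}],$$
plus its excess if it is a top jump. So \eqref{eq:V} and \eqref{eq:cuts} give $\sigma\ge0$, $N\le K-M$, and
\begin{equation}\label{eq:X}
X\ge Y_1+\tfrac12\eta D\Lambda+D\sigma+\begin{cases}\lambda N,&\ell=2,\\ \lambda(K-M),&\ell\ge3.\end{cases}
\end{equation}

If $\eta<1$, take the tour of Proposition \ref{prop:simple} for an element $b$ attaining $\eta$, with its values of $L$ and $\rho$. If $\eta=1$, take the first tour and set $L=2$, $\rho=0$. In both cases the tour costs at most $V+Dg+P-\gamma$, where $g=\eta(m-L)+(1-\eta)\rho$. Our assumption gives
\begin{equation}\label{eq:fail}
14X<D(9g-5m)-(5m-9)P-(5m+9)\gamma.
\end{equation}

\begin{claim}
With $\theta=(2+\eta)/3$, we have $9g-5m\le\eta\theta(4m-18)$.
\end{claim}

To see this, write $9g-5m=\eta(4m-9L)+(1-\eta)(9\rho-5m)$. We have $\rho\le2L-1$ and $\rho\le m-2L$, so $2\rho\le m-1$. If $27\rho\le11m+18$, then $9\rho-5m\le-(4m-18)/3$. As $L\ge2$, the claim follows from $\eta-(1-\eta)/3\le\eta\theta$. Otherwise $2\rho\le m-1$ forces $m\ge13$. Then $L\ge(\rho+1)/2$ gives $4m-9L\le\frac23(4m-18)$. Since $9\rho-5m\le0$ and $\theta\ge\frac23$, the claim follows again.

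By the claim and \eqref{eq:fail}, $\eta>0$. Put $u=X/(\eta D)$ and $R=4m-18-(5m-9)p$. Dividing \eqref{eq:fail} by $\eta D$, and using $\eta D\le1$ and $\theta\le1$, we obtain
\begin{equation}\label{eq:u}
14u<\theta(R-18\gamma).
\end{equation}
In particular, $R>0$ and $p<4/5$. By \eqref{eq:X}, $3(\Lambda+\sigma)\le6u<\frac67(2m-9)$, so $x\notin Q_1$. Hence $x\in Q_2$, and some admissible $t$ has $\UB(t)\le\UB(x)$. It remains to show that
\begin{equation}\label{eq:goal}
9(\UB(x)-c(x))\le5c(x)=5m(1+P)+5\eta Du.
\end{equation}
We will use the inequality $(\frac92-\eta)\theta\le\frac72$, which holds for $\eta\le1$.

\medskip\noindent{\bf Case 1: $\ell=2$.} Here $P=\gamma=0$, and \eqref{eq:X} gives $\UB(x)-c(x)\le\frac52u+\frac52$. By \eqref{eq:u},
$$\left(\tfrac{45}2-5\eta\right)u+\tfrac{45}2\le\tfrac{35}2\cdot\frac{4m-18}{14}+\tfrac{45}2=5m.$$
This is \eqref{eq:goal}.

\medskip\noindent{\bf Case 2: $\ell\ge3$.} Now \eqref{eq:X} and $N\le K-M$ give $\UB(x)-c(x)\le(2+P)u+(m+\frac{11}2)P+8\gamma$. So we need
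$$(18+9P-5\eta D)u+\left(4m+\tfrac{99}2\right)P+72\gamma\le5m.$$
We have $(18+9P-5\eta D)\theta\le14+9p$. By \eqref{eq:u}, the first term is therefore at most $(1+\frac9{14}p)R-18\gamma$. As $54\le4m+\frac{99}2$, the whole left side is at most $(1+\frac9{14}p)R+(4m+\frac{99}2)p$. Substituting the definition of $R$, we are left to prove
\begin{equation}\label{eq:last}
\left(\tfrac{117}2-m\right)p+\tfrac9{14}pR\le m+18.
\end{equation}

If $m\le25$, bound $\frac9{14}pR$ by $\frac{18}{35}R$. The left side becomes affine in $p$, so it suffices to check $p=0$ and $R=0$. The first check reads $37m\le954$. The second reads $m^2-19m+99\ge0$, which always holds.

If $m\ge26$, the first term of \eqref{eq:last} is at most $26$. Also $pR\le(4m-18)^2/(4(5m-9))\le4m/5$. The left side is thus at most $26+\frac{18}{35}m\le m+18$.
\end{proof}

\section{The Integrality Gap of the Subtour LP on Metric Instances}\label{sec:metric}

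Under the triangle inequality, no additional constraints are needed to get well below $2$. In this section the costs are not normalized.

\begin{theorem}\label{thm:metric}
Every metric instance on a finite abelian group has a tour of cost at most $\frac{10}9V$, and such a tour can be found in polynomial time. The integrality gap of the subtour LP on metric circulant instances is exactly $10/9$.
\end{theorem}

\begin{proof}
Let $V_i=q_i(P_{i-1}+c_i)=P_i+c_i$. Let $\Delta_i$ be the largest cost of an edge within $H_i$, with $\Delta_0=0$. The triangle inequality gives
$$\Delta_i\le P_i,\qquad \Delta_i\le\Delta_{i-1}+\tfrac12q_ic_i.$$
Put $E_1=0$, and for $i\ge2$ put
$$E_i=\min\bigl\{\Delta_{i-1},\ (q_i-2)(c_i-c_{i-1})+[q_i\text{ odd}]E_{i-1}\bigr\}\ge0.$$

By induction, $H_i$ has a Hamiltonian cycle of cost at most $V_i+E_i$ with an edge of type $a_i$. For the first term of the minimum, close up $\pi_i$. Its endpoint plus $a_i$ lies in $H_{i-1}$, so the closing edge costs at most $c_i+\Delta_{i-1}$. For the second term, apply Lemma \ref{lem:attach} to $H_i$.

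We have $E_i=0$ if $q_i=2$, and $E_i\le\Delta_{i-1}$ always. Hence
$$E_i+2\Delta_i\le q_i\Delta_{i-1}+q_ic_i\le V_i.$$
Write $E=E_{\ell-1}$ and $\Delta=\Delta_{\ell-1}$, so that $E+2\Delta\le P+\gamma$. If $m=2$, then $E_\ell=0$. Otherwise we bound the minimum by an average:
\begin{align*}
m=3:&\quad E_\ell\le\tfrac13(A-\gamma+E)+\tfrac23\Delta\le\tfrac13(A+P)=V/9,\\
m=4:&\quad E_\ell\le\tfrac29\cdot2(A-\gamma)+\tfrac79\Delta\le\tfrac49(A+P)=V/9,\\
m\ge5:&\quad E_\ell\le\Delta\le\tfrac12(A+P)\le V/10.
\end{align*}
Since $V$ is at most the value of the subtour LP, the gap is at most $10/9$.

For the lower bound we use the familiar six-vertex example (see \cite{BB}), which is circulant. Take $G=\Z_6$ with $c(3)=1$, $c(2)=2$, and $c(1)=3$. These costs are metric. Weight $1$ on type $3$ and weight $\frac12$ on type $2$ give a point of SUB of cost $9$. A tour of cost less than $10$ would use three edges of type $3$ and three of type $2$. It would then cross between the odd and even vertices exactly three times, which is impossible.
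\end{proof}

\section{Conclusions}

The integrality gap of $2$ found in \cite{GW} can be lowered in two ways. For arbitrary circulant costs, polynomially many extra variables and constraints bring it down to at most $14/9$. For metric circulant costs, the subtour LP already has gap exactly $10/9$.

Only the second bound is known to be sharp. We have no matching lower bound for the closure LP, and we were not able to reach the natural target of $3/2$. Our rounding pays separately for covering the blocks and for the jumps that close the walk, although an optimal tour may use the same edges for both purposes. It loses further amounts in the repair blocks, the folds, and the helices. Using the closing jumps to cover blocks would require an approximate, directed form of the Buratti--Horak--Rosa problem on prescribed edge lengths (see \cite{Gut}). It would also be interesting to find explicit inequalities in the edge variables, in the spirit of \cite{GW2}, that give a gap below $2$.

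\begin{thebibliography}{99}
\bibitem{Bal} E. Balas. Disjunctive programming: properties of the convex hull of feasible points. \emph{Discrete Applied Mathematics} 89, 1998.
\bibitem{BBGR} A. Beal, Y. Bouabida, S. C. Gutekunst, and A. Rustad. Circulant TSP special cases: easily-solvable cases and improved approximations. \emph{Operations Research Letters}, 2024.
\bibitem{BB} G. Benoit and S. Boyd. Finding the exact integrality gap for small traveling salesman problems. \emph{Mathematics of Operations Research} 33, 2008.
\bibitem{Bou} A. Bouchet. Greedy algorithm and symmetric matroids. \emph{Mathematical Programming} 38, 1987.
\bibitem{KD} E. de Klerk and C. Dobre. A comparison of lower bounds for the symmetric circulant traveling salesman problem. \emph{Discrete Applied Mathematics} 159, 2011.
\bibitem{Gar} R. S. Garfinkel. Minimizing wallpaper waste, part 1: a class of traveling salesman problems. \emph{Operations Research} 25, 1977.
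\bibitem{GG} I. Gerace and F. Greco. Bounds for the symmetric circulant traveling salesman problem. Technical report, 2008.
\bibitem{GI} I. Gerace and R. W. Irving. The traveling salesman problem in circulant graphs. Technical report, University of Glasgow, 1998.
\bibitem{GLS} P. C. Gilmore, E. L. Lawler, and D. B. Shmoys. Well-solved special cases. In \emph{The Traveling Salesman Problem}, Wiley, 1985.
\bibitem{Gom} R. E. Gomory. On the relation between integer and noninteger solutions to linear programs. \emph{Proceedings of the National Academy of Sciences} 53, 1965.
\bibitem{Gut} S. C. Gutekunst. Circulant TSP: vertices of the edge-length polytope and superpolynomial lower bounds. arXiv:2506.10758, 2025.
\bibitem{GJW} S. C. Gutekunst, B. Jin, and D. P. Williamson. The two-stripe symmetric circulant TSP is in P. \emph{Mathematical Programming}, 2025. arXiv:2207.10254.
\bibitem{GW} S. C. Gutekunst and D. P. Williamson. Characterizing the integrality gap of the subtour LP for the circulant traveling salesman problem. arXiv:1902.06808, 2019.
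\bibitem{GW2} S. C. Gutekunst and D. P. Williamson. The circlet inequalities: a new, circulant-based, facet-defining inequality for the TSP. \emph{Mathematics of Operations Research} 48, 2023.
\bibitem{KKO} A. R. Karlin, N. Klein, and S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. In \emph{Proceedings of STOC}, 2021.
\bibitem{Kot} A. Kotzig. Eulerian lines in finite 4-valent graphs and their transformations. In \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968.
\bibitem{VDV} J. A. A. van der Veen, R. van Dal, and G. Sierksma. The symmetric circulant traveling salesman problem. Research memorandum, University of Groningen, 1991.
\end{thebibliography}

\end{document}
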